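\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb,mathtools,esint,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}

\title[Nonlocal gradients and the isoperimetric problem]{Nonlocal gradients: minimality and non-minimality of balls in the isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

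\begin{document}

\begin{abstract}
We study the isoperimetric problem for the total variation of the Riesz fractional gradient of order $s\in(0,1)$ in $\Rn$. It has been an open question whether its solutions are balls. We show that the answer is negative in general, and that it depends on both $n$ and $s$. For $n\ge2$ minimizers exist, but they are not balls if $s$ is small, nor, for any fixed $s$, if $n$ is large. For each $n\ge 2$ and $s$ close to $1$, balls are the only minimizers and satisfy a quadratic stability estimate. For $n=1$, intervals are the only minimizers for every $s$. The negative result carries over to nonlocal gradients with more general radial kernels.
\end{abstract}

\maketitle

\section{Introduction}

Nonlocal models in mechanics and imaging replace the derivative of a function by a weighted average of its difference quotients. Given a radial kernel $\rho\geq 0$, this leads to the nonlocal gradient
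\begin{equation}\label{eq:Drho}
 D_\rho u(x)=\int_{\Rn}\frac{u(x)-u(y)}{|x-y|}\frac{x-y}{|x-y|}\rho(x-y)\,dy .
\end{equation}
The basic example is the \emph{Riesz fractional gradient} $D^s$, with kernel $c_{n,s}|x|^{1-n-s}$ and $s\in(0,1)$; see \cite{ShS,Sil}. Bellido, Mora-Corral \& Sch\"onberger \cite{BMS} proved that a wide class of kernels shares with it a fundamental theorem of calculus, together with inequalities of Poincar\'e, Sobolev and Morrey type. Their methods do not address optimal constants or extremals.

For the classical gradient, the optimal forms of such inequalities rest on the isoperimetric property of balls. The perimeter associated with \eqref{eq:Drho} is the total variation of the distributional nonlocal gradient of $\one_E$,
\[
 P_\rho(E)=\sup\Bigl\{\int_E\Div_\rho\Phi\,dx : \Phi\in C_c^\infty(\Rn,\Rn),\ |\Phi|\le1\Bigr\},
\]
where $-\Div_\rho$ is the adjoint of $D_\rho$. For the Riesz gradient we write $P_s$. The natural question is whether
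\begin{equation}\label{eq:iso}
 P_s(E)\ge P_s(B_1)\qquad\text{for all }E\subset\Rn\text{ with }|E|=|B_1| .
\end{equation}

Comi \& Stefani introduced $P_s$, proved \eqref{eq:iso} up to a constant for $n\ge2$ \cite[Th.~4.4]{CS19}, and placed the isoperimetric inequality and its stability on their list of open problems. They studied the limit $s\to1$ in \cite{CS23} and the fractional gradient of balls in \cite{CS24}. The question is raised for both $P_s$ and $P_\rho$ in \cite{CDIS}, where minimizers of an isoperimetric problem for $P_\rho$ are shown to approach balls as the horizon vanishes. Recently, Stefani \cite{Ste} disproved the P\'olya--Szeg\H{o} inequality for $\|D^su\|_{L^p}$ with $1\le p<2$. His counterexamples are not characteristic functions, and he points out that \eqref{eq:iso} remains open. For the Gagliardo perimeter $[\one_E]_{W^{s,1}}$, by contrast, balls are the unique minimizers and are stable for all $n$ and $s$ \cite{AL,FS,FFMMM}.

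We prove that \eqref{eq:iso} is false in general, and that in each dimension $n\ge2$ its validity changes with $s$. The main results are as follows.
\begin{enumerate}[label=(\Alph*)]
\item \emph{Let $n\ge2$. There is $s_0(n)>0$ such that \eqref{eq:iso} fails for all $s<s_0(n)$, and one can take}
\[
 s_0(n)= 1-\frac{\log4+o(1)}{\log n}\qquad\text{as }n\to\infty ;
\]
see Theorem~\ref{th:failure}. Minimizers nevertheless exist, by Proposition~\ref{pr:existence}.
\item \emph{Let $n\ge2$. There are $s_1(n)<1$ and $c(n)>0$ such that, for $s>s_1(n)$ and $|E|=|B_1|$,}
\[
 P_s(E)\ge P_s(B_1)+c(n)\min_{y\in\Rn}|E\triangle B_1(y)|^2 ;
\]
see Theorem~\ref{th:balls}.
\item \emph{For $n=1$, inequality \eqref{eq:iso} holds for all $s\in(0,1)$, with equality only for intervals;} see Theorem~\ref{th:oneD}.
\end{enumerate}
No regularity of $E$ is assumed. Corollary~\ref{co:kernels} extends (A) to other kernels, including the model kernels of \cite{BMS}. We do not know whether one can take $s_0(n)=s_1(n)$, our value of $s_1(n)$ is not explicit, and we do not identify the minimizers in case (A).

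The counterexample in (A) is a ball with a small hole. As in \cite{Ste}, we use that the fractional gradients of concentric balls are parallel. The new point is that, for small $s$ or large $n$, more than half of the variation of the hole lies in a region where it cancels against that of the ball.

For (B), we write $P_s(E)$ as a potential energy plus an excess, in the spirit of Fusco \& Julin \cite{FJ}. Instead of a regularity theory for minimizers, we prove that any set close to the ball agrees with a Lipschitz star-shaped set, up to a volume that is superlinear in the excess. This is a nonlocal counterpart of the Lipschitz approximation for minimal surfaces. We then expand in spherical harmonics, following Fuglede \cite{Fug}.

Result (C) is a fractional relative of the theorem of Stein \& Weiss \cite{SW59} that the distribution of the Hilbert transform of $\one_E$ depends only on $|E|$. That theorem has a well-known proof by means of a holomorphic map into a strip. Here the map is built from the Caffarelli--Silvestre extension \cite{CaSi} and is only locally quasiregular, and we establish a comparison principle for two of its weighted counting functions.

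Section~\ref{se:first} contains the basic identities and the existence of minimizers. Sections~\ref{se:failure}, \ref{se:balls} and \ref{se:oneD} contain the proofs of (A), (B) and (C), and can be read independently.

\section*{Notation}

Sets are Lebesgue measurable, and statements on uniqueness are understood up to null sets. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $B=B_1$, $\sigma=\mathcal H^{n-1}(\Sn)$ and $\hat x=x/|x|$. The angle between two vectors is $\angle(x,y)$, and $\Per$ is the classical perimeter. Throughout,
\[
 \alpha=1-s,\qquad c_{n,s}=\frac{2^s\,\Gamma(\frac{n+1+s}2)}{\pi^{n/2}\,\Gamma(\frac{1-s}2)},\qquad I_\alpha(x)=\frac{c_{n,s}}{n-\alpha}|x|^{\alpha-n},\qquad K_s(x)=c_{n,-s}\frac{x}{|x|^{n+1-s}} .
\]
The kernel $K_s$ is also used with $s=1$. The Fourier transform is normalized so that the transform of $I_\alpha$ is $|2\pi\xi|^{-\alpha}$. Note that $c_{n,s}\le C(n)\alpha$.

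\section{First properties of $P_s$}\label{se:first}

For a set $E$ of finite measure, the potential $v_E=I_\alpha*\one_E$ is continuous and vanishes at infinity. Since $\Div^s\Phi=I_\alpha*\Div\Phi$ for test fields \cite[Prop.~2.2]{CS19},
\[
 D^s\one_E=Dv_E\qquad\text{and}\qquad P_s(E)=|Dv_E|(\Rn).
\]
Moreover, $P_s(\lambda E)=\lambda^{n-s}P_s(E)$. If also $\Per(E)<\infty$, then $\|\one_E(\cdot+h)-\one_E\|_{L^1}\le C_E\min\{1,|h|\}$. In this case $D_\rho\one_E$ is the integrable function \eqref{eq:Drho} whenever $\min\{1,|\cdot|^{-1}\}\rho\in L^1(\Rn)$, and for two such kernels
\begin{equation}\label{eq:twokernels}
 |P_{\rho_1}(E)-P_{\rho_2}(E)|\le C_E\int_{\Rn}\min\{1,|h|^{-1}\}\,|\rho_1-\rho_2|\,dh .
\end{equation}

From here until the end of Section~\ref{se:balls} we assume $n\ge2$. Part (i) of the next lemma is the fractional fundamental theorem of calculus; cf.\ \cite{ShS,CS19}.

\begin{lemma}\label{le:basic}
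Let $|E|<\infty$, $P_s(E)<\infty$ and $V=D^s\one_E$.
\begin{enumerate}[label=(\roman*)]
\item We have $\one_E=K_s*V$ and $v_E=K_1*V$ a.e.
\item For bounded $g:\Sn\to\R$, we have $I_\alpha*\bigl(g(\hat x)/|x|\bigr)=|x|^{-s}\,Tg(\hat x)$. Here $T$ is an integral operator with a non-negative symmetric kernel, which multiplies spherical harmonics of degree $k$ by
\[
 \mu_k=2^{-\alpha}\frac{\Gamma(\frac{k+s}2)\,\Gamma(\frac{k+n-1}2)}{\Gamma(\frac{k+1}2)\,\Gamma(\frac{k+n-s}2)} .
\]
\item If $\Phi:\Rn\setminus\{0\}\to\Rn$ is bounded and locally Lipschitz, and $|\Div\Phi|\le C/|x|$, then $\int\Phi\cdot dV=-\int v_E\Div\Phi\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i). For $0<s\le1$, the kernel $K_s$ lies in $L^1+L^\infty$ and has the locally integrable Fourier transform $-2\pi i\xi|2\pi\xi|^{-1-s}$. The transform of the finite measure $V$ is $2\pi i\xi|2\pi\xi|^{-\alpha}\widehat{\one_E}$. Both identities follow by multiplication.

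Part (ii). Homogeneity and polar coordinates give the form of $T$. For a spherical harmonic $Y$ of degree $k$ and $0<\beta<n$, the transform of $|x|^{-\beta}Y(\hat x)$ is
\[
 i^{-k}\pi^{\beta-n/2}\,\frac{\Gamma(\frac{k+n-\beta}2)}{\Gamma(\frac{k+\beta}2)}\,|\xi|^{\beta-n}\,Y(\xi/|\xi|);
\]
see \cite[Ch.~IV, Th.~4.1]{SW71}. Taking $\beta=1$ and $\beta=s$ yields $\mu_k$.

Part (iii). By (ii), $\int v_E/|x|\,dx=\mu_0\int_E|x|^{-s}dx<\infty$. Also $|V|(\{0\})=0$, because $v_E\in BV_{\rm loc}$ and $n\ge2$. It is therefore enough to cut $\Phi$ off near $0$ and near infinity, by functions with gradient bounded by $C/|x|$, and to use dominated convergence.
\end{proof}

We define the \emph{excess measure} of $E$ and its total mass by
\[
 e=|V|+\hat x\cdot V\ge0,\qquad \Ex=e(\Rn).
\]
Lemma~\ref{le:basic} with $\Phi=\hat x$ gives
\begin{equation}\label{eq:excess}
 P_s(E)=\Ex+(n-1)\mu_0\int_E|x|^{-s}\,dx .
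\end{equation}
Since $v_B$ is radially decreasing, the ball has zero excess, and
\begin{equation}\label{eq:Pball}
 P_s(B)=\frac{(n-1)\mu_0\,\sigma}{n-s}=\frac{2^s\sigma\,\Gamma(\frac s2)\Gamma(\frac{n+1}2)}{\sqrt\pi\,(n-s)\,\Gamma(\frac{n-s}2)} .
\end{equation}
At fixed volume, the ball minimizes the first term in \eqref{eq:excess} but maximizes the second.

The existence of minimizers follows from a concentration-compactness argument.

\begin{proposition}\label{pr:existence}
For every $s\in(0,1)$, the infimum $m=\inf\{P_s(E):|E|=1\}$ is attained.
\end{proposition}

\begin{proof}
We have $m>0$ by \cite[Th.~4.4]{CS19}. Let $(E_j)_j$ be a minimizing sequence. By Lemma~\ref{le:basic}(i),
\[
 \|\one_{E_j}(\cdot+h)-\one_{E_j}\|_{L^1}\le\|K_s(\cdot+h)-K_s\|_{L^1}P_s(E_j)\le C|h|^s .
\]
Hence $\int_{E_j}|E_j\cap B_r(x)|\,dx\ge|B_r|/2$ for some $r$ independent of $j$. After translating and passing to a subsequence, $E_j\to E$ in $L^1_{\rm loc}$ with $\theta=|E|\in(0,1]$. The fractional variation is lower semicontinuous under bounded $L^1_{\rm loc}$ convergence, as $\Div^s\Phi\in L^1$. So it suffices to prove $\theta=1$.

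Let $\eta$ be smooth and decreasing, with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$, and put $\zeta(x)=\eta((|x|-R)/\e)$. The Leibniz rule of \cite[Lemma~3.8]{BMS}, whose proof by duality applies equally to measures, gives
\[
 |D^s(\zeta\one_{E_j})|(\Rn)+|D^s((1-\zeta)\one_{E_j})|(\Rn)\le P_s(E_j)+2c_{n,s}\int_{E_j}\int_{\Rn}\frac{|\zeta(x)-\zeta(y)|}{|x-y|^{n+s}}\,dx\,dy .
\]
We average over $R\in(L,2L)$, use $\int_L^{2L}|\zeta(x)-\zeta(y)|\,dR\le\min\{|x-y|,L\}$, and let $\e\to0$. Lower semicontinuity, Fatou's lemma and scaling yield
\[
 m\bigl(|E_j\cap B_L|^{1-s/n}+|E_j\setminus B_{2L}|^{1-s/n}\bigr)\le P_s(E_j)+CL^{-s}.
\]
Letting $j\to\infty$ and then $L\to\infty$, we get $\theta^{1-s/n}+(1-\theta)^{1-s/n}\le1$. Thus $\theta=1$.
\end{proof}

\section{Non-minimality of balls}\label{se:failure}

In this section we compare the annulus $B\setminus B_\delta$ with the ball of the same volume. We begin with the flux of $D^s\one_{B_\delta}$ through spheres.

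\begin{lemma}\label{le:flux}
For $|y|<R$ let $H_R(y)=(1+s)\int_{B_R^c}|x-y|^{-n-1-s}dx$. Then, for $\delta>0$,
\[
 D^s\one_{B_\delta}(x)=-\frac{\phi_\delta(|x|)}{\sigma|x|^{n-1}}\,\hat x,\qquad\text{where}\quad \phi_\delta(r)=c_{n,s}\int_{B_{\min\{r,\delta\}}}H_{\max\{r,\delta\}}(y)\,dy\quad(r\ne\delta).
\]
Moreover,
\begin{equation}\label{eq:H}
 \sigma(R^2-|y|^2)^{-\frac{1+s}2}\le H_R(y)\le\sigma(R-|y|)^{-1-s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k(z)=c_{n,s}z|z|^{-n-1-s}$, so that $\Div k=-(1+s)c_{n,s}|z|^{-n-1-s}$ for $z\neq0$. The radial field $D^s\one_{B_\delta}$ equals $k*\one_{B_\delta^c}$ inside $B_\delta$ and $-k*\one_{B_\delta}$ outside. The formula for $\phi_\delta$ follows from the divergence theorem, applied in $B_r$ if $r<\delta$ and in $B_r^c$ if $r>\delta$.

Let $\ell(\omega)$ be the distance from $y$ to $\partial B_R$ in the direction $\omega$. Then $H_R(y)=\int_{\Sn}\ell(\omega)^{-1-s}d\omega$. We have $\ell(\omega)\ge R-|y|$ and $\ell(\omega)\ell(-\omega)=R^2-|y|^2$. These facts and the arithmetic-geometric mean inequality give \eqref{eq:H}.
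\end{proof}

For $L>1$, we denote by
\[
 \vartheta(L)=\frac1{P_s(B)}\int_L^\infty\phi_1(r)\,dr
\]
the proportion of the variation of $\one_B$ that lies outside $B_L$.

\begin{lemma}\label{le:criterion}
Let $\delta\in(0,1)$ and $L>1$ satisfy
\begin{equation}\label{eq:criterion}
 L^n\bigl((L-1)\delta\bigr)^{1+s}\ge1\qquad\text{and}\qquad 2\vartheta(L)\ge1+\delta^s .
\end{equation}
Then $B\setminus B_\delta$ has strictly smaller $P_s$ than the ball of the same volume.
\end{lemma}

\begin{proof}
We claim that $\phi_\delta\le\phi_1$ a.e.\ in $(L\delta,\infty)$. For $r>1$ this is clear from Lemma~\ref{le:flux}. For $L\delta<r<1$, the bounds \eqref{eq:H} give $\phi_\delta(r)/\phi_1(r)\le(\delta/r)^n(r-\delta)^{-1-s}\le1$. Hence, by scaling,
\begin{align*}
 P_s(B\setminus B_\delta)&=\int_0^\infty|\phi_1-\phi_\delta|\,dr\le\int_0^\infty(\phi_1-\phi_\delta)\,dr+2\int_0^{L\delta}\phi_\delta\,dr\\
 &=P_s(B)\bigl(1+\delta^{n-s}(1-2\vartheta(L))\bigr)\le P_s(B)(1-\delta^n).
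\end{align*}
The ball of the same volume has the larger value $P_s(B)(1-\delta^n)^{1-s/n}$.
\end{proof}

\begin{lemma}\label{le:tail}
Let $b=\sqrt{n/(n+2)}$. For all $L>1$,
\[
 \vartheta(L)\ge\Bigl(1-\frac sn\Bigr)\max\biggl\{1-\Bigl(1-\frac{b^2}{L^2}\Bigr)^{\alpha/2},\ \frac{\sqrt\pi\,(b/L)^s}{\Gamma(\frac\alpha2)\Gamma(1+\frac s2)}\biggr\}.
\]
\end{lemma}

\begin{proof}
The mean of $|y|^2$ over $B$ is $b^2$. By \eqref{eq:H} and Jensen's inequality,
\[
 \phi_1(r)\ge c_{n,s}\,\sigma|B|\,(r^2-b^2)^{-\frac{1+s}2},\qquad r>1.
\]
We integrate, substitute $z=1-b^2/r^2$ and use \eqref{eq:Pball}. With $z_0=1-b^2/L^2$, this gives
\[
 \vartheta(L)\ge b^{-s}\Bigl(1-\frac sn\Bigr)\frac{\Gamma(\frac{n+1+s}2)\Gamma(\frac{n-s}2)}{\Gamma(\frac{n+1}2)\Gamma(\frac n2)}\int_{z_0}^1\beta(z)\,dz,\qquad \beta(z)=\frac{\sqrt\pi\,z^{\frac\alpha2-1}(1-z)^{\frac s2-1}}{\Gamma(\frac\alpha2)\Gamma(\frac s2)} .
\]
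Here $b^{-s}\ge1$, and the quotient in front of the integral is at least $1$ by the log-convexity of $\Gamma$. The function $\beta$ is a probability density on $(0,1)$. Since $(1-z)^{s/2-1}$ is increasing, a dilation shows that $\int_0^{z_0}\beta\le z_0^{\alpha/2}$, which gives the first bound. The second follows from $z^{\alpha/2-1}\ge1$.
\end{proof}

\begin{theorem}\label{th:failure}
Some annulus has strictly smaller $P_s$ than the ball of the same volume in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $n\ge2$, and $s$ is sufficiently small in terms of $n$;
\item $n^{1-s}\ge\Lambda>4$, and $n$ is sufficiently large in terms of $\Lambda$ only.
\end{enumerate}
\end{theorem}

\begin{proof}
We verify \eqref{eq:criterion}.

Part (i). Take $L=(4/3)^{1/s}$ and $\delta=L^{-n/(1+s)}/(L-1)$, so that the first condition is an equality. As $s\to0$, we have $\delta^s\to(3/4)^{n+1}<1/2$, while $\liminf2\vartheta(L)\ge3/2$ by the second bound in Lemma~\ref{le:tail}.

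Part (ii). Fix $\eta\in(0,1)$ with $1+\eta<2(1-\Lambda^{-1/2})$, and take $\delta=\eta^{1/s}$ and $L=(n/\delta)^{2/n}$. Then $L-1\ge\log L\ge1/n$, so
\[
 L^n((L-1)\delta)^{1+s}\ge(n/\delta)^{1-s}\ge1.
\]
It remains to show that $\liminf\vartheta(L)\ge1-\Lambda^{-1/2}$ along any sequence of pairs $(n,s)$ with $n\to\infty$, $n^{\alpha}\ge\Lambda$ and $s$ convergent. If $s\to0$, then $(b/L)^s=b^sn^{-2s/n}\eta^{2/n}\to1$, and the second bound in Lemma~\ref{le:tail} gives $\vartheta(L)\to1$. Otherwise $\delta$ stays away from $0$, so $1-b^2/L^2\le C\log n/n$ and
\[
 (1-b^2/L^2)^{\alpha/2}\le(n^\alpha)^{-1/2+o(1)}\le\Lambda^{-1/2+o(1)}.
\]
The first bound in Lemma~\ref{le:tail} then concludes the proof.
\end{proof}

At small volumes only the singularity of the kernel matters. The assumptions below are essentially (H0), (H3) and (H4) of \cite{BMS}, together with regular variation at the origin. A function $h$ is called almost increasing if $h(t)\le Ch(t')$ for $t\le t'$, and almost decreasing is defined analogously.

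\begin{corollary}\label{co:kernels}
Let $(n,s)$ be as in Theorem~\ref{th:failure}, and let $\rho(x)=\bar\rho(|x|)\ge0$ satisfy $\min\{1,|\cdot|^{-1}\}\rho\in L^1(\Rn)$. Assume that, on some interval $(0,\e)$, the function $\bar\rho$ is positive, $t^{n-1+\gamma_1}\bar\rho(t)$ is almost decreasing and $t^{n-1+\gamma_2}\bar\rho(t)$ is almost increasing, where $\gamma_1,\gamma_2\in(0,1)$. Assume also that
\[
 \lim_{\lambda\downarrow0}\bar\rho(\lambda t)/\bar\rho(\lambda)=t^{1-n-s}\qquad\text{for all }t>0 .
\]
Then no sufficiently small ball minimizes $P_\rho$ among the sets of its volume.
\end{corollary}

\begin{proof}
Let $\rho_\lambda(x)=c_{n,s}\rho(\lambda x)/\bar\rho(\lambda)$. The quotient $P_\rho(\lambda E)/P_{\rho_\lambda}(E)$ does not depend on $E$. For small $\lambda$, the assumptions give
\[
 \rho_\lambda(x)\le C|x|^{1-n}\bigl(|x|^{-\gamma_1}+|x|^{-\gamma_2}\bigr)\ \text{ in }B_{\e/\lambda},\qquad\int_{B_{\e/\lambda}^c}\frac{\rho_\lambda(x)}{|x|}\,dx\le\frac{C\lambda^{1-n}}{\bar\rho(\lambda)}\le C\lambda^{\gamma_1}.
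\]
By \eqref{eq:twokernels} and dominated convergence, $P_{\rho_\lambda}(E)\to P_s(E)$ for balls and annuli. Now apply Theorem~\ref{th:failure}.
\end{proof}

\begin{example}
Let $\chi\in C_c^\infty(B)$ be radial and non-negative with $\chi(0)>0$. The assumptions on $\rho$ hold for $\chi(x)|x|^{1-n-s}(-\log|x|)^k$ with $k\in\{-1,0,1\}$. They also hold for $\chi(x)|x|^{1-n-\tilde s(|x|)}$ if $\tilde s:[0,\infty)\to(0,1)$ is smooth and $\tilde s(0)=s$.
\end{example}

\section{Minimality of balls for $s$ close to one}\label{se:balls}

In this section $s\ge1/2$, and all constants $C$ depend only on $n$. We write $v=v_E$ and keep the notation $V$, $e$, $\Ex$ of Section~\ref{se:first}.

\subsection{A cone property}

We first show that, outside a set much smaller than the excess, one cannot enter $E$ by moving away from the origin.

\begin{lemma}\label{le:cone}
Let $s$ be sufficiently close to $1$ in terms of $n$. If $|E|<\infty$ and $P_s(E)<\infty$, there is a set $Z\ni0$ with $|Z|\le C\Ex^{n/(n-s)}$ such that
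\[
 \angle(x-y,y)>\pi/4\qquad\text{for all }x\in E\setminus Z\text{ and }y\in E^c\setminus Z .
\]
\end{lemma}

\begin{proof}
\textit{Step 1: The set $Z$.} Let $\kappa\in(0,1)$ be a dimensional constant, to be chosen. Let $Z$ consist of the origin, the points of $E$ or $E^c$ at which that set does not have density one, and the points $p$ such that $e(B_r(p))>\kappa r^{n-s}$ for some $r>0$. Vitali's covering lemma provides disjoint balls of the last kind, with radii $r_i$, such that
\[
 |Z|\le C\sum_ir_i^n\le C\Bigl(\sum_ir_i^{n-s}\Bigr)^{\frac n{n-s}}\le C(\Ex/\kappa)^{\frac n{n-s}}.
\]

\textit{Step 2: Comparison of $\one_E$ with $v$.} We claim that for $p\notin Z$ and $\ell>0$,
\begin{equation}\label{eq:osc}
 \inf_{c\in\R}\fint_{B_\ell(p)}|\one_E-\ell^{-\alpha}v-c|\,dx\le\omega(s),
\end{equation}
where $\omega$ depends only on $n$ and $s$, and $\omega(s)\to0$ as $s\to1$.

Since $c_{n,s}\le C\alpha$, we have $|v(x+h)-v(x)|\le\|I_\alpha(\cdot+h)-I_\alpha\|_{L^1}\le C|h|^\alpha$. Let $\zeta$ be a standard cut-off between $B_r(p)$ and $B_{2r}(p)$. The function $\Div(\zeta\hat x)$ has zero integral and $L^1$ norm at most $Cr^{n-1}$. Thus, for all $r>0$,
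\begin{equation}\label{eq:growth}
 |V|(B_r(p))\le\int\zeta\,de+\int(v-v(p))\Div(\zeta\hat x)\,dx\le Cr^{n-s}.
\end{equation}
We deduce \eqref{eq:osc} from \eqref{eq:growth} alone, so by translation and scaling we may assume $p=0$ and $\ell=1$. By Lemma~\ref{le:basic}(i), $\one_E-v=k*V$ with $k=K_s-K_1$. The part of $V$ in $B_2$ contributes at most $C\|k\|_{L^1(B_3)}$ in $L^1(B)$, and this tends to zero as $s\to1$. The remaining part contributes a function whose oscillation in $B$ is at most
\[
 C\sum_{j\ge1}2^{j(n-s)}\sup_{|z|\ge2^{j-1}}|\nabla k(z)| .
\]
The $j$th term is bounded by $C2^{-j/2}$ and tends to zero as $s\to1$. This proves \eqref{eq:osc}.

\textit{Step 3: A chain of balls.} Suppose that $x\in E\setminus Z$ and $y\in E^c\setminus Z$ satisfy $\angle(x-y,y)\le\pi/4$. Put $d=|x-y|$ and $\xi=(x-y)/d$. For $j\in\mathbb Z$, let $U_j$ be the ball of radius $2^{-|j|}d/200$ centred at $y+\tau_j\xi$, where
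\[
 \tau_j=2^{j-1}d\quad(j\le0),\qquad\tau_j=d-2^{-j-1}d\quad(j\ge0).
\]
The densities $\theta_j=|E\cap U_j|/|U_j|$ tend to $0$ as $j\to-\infty$ and to $1$ as $j\to\infty$. Fix $j$ with $\theta_j\le1/2\le\theta_{j+1}$, and set $\ell=4(\tau_{j+1}-\tau_j)$. Let $p=y$ if $j<0$ and $p=x$ otherwise.

The balls $U_j$ and $U_{j+1}$ have radii between $\ell/400$ and $\ell/200$, and their convex hull $U$ lies in $B_\ell(p)$. For $\tau\ge\tau_j$ we have $|y+\tau\xi|\ge\ell/4$ and $\angle(y+\tau\xi,\xi)\le\pi/4$. Therefore, for $h\in U_{j+1}-U_j$ and $z\in U$,
\[
 \angle(h,z)\le\frac\pi4+\arcsin\frac1{25}+\arcsin\frac1{50}<\frac\pi3 .
\]
A unit vector $\nu$ with $\nu\cdot h>0$ then satisfies $1+\nu\cdot\hat z\ge1+\cos(5\pi/6)>1/8$. Hence $(h\cdot V)^+\le8\ell\,e$ as measures on $U$, and integration along segments gives
\[
 \int_{U_j\cap(U_{j+1}-h)}(v(z+h)-v(z))^+\,dz\le(h\cdot V)^+(U)\le8\kappa\,\ell^{n+\alpha}.
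\]
Integrating in $h$ and using \eqref{eq:osc}, we obtain
\[
 \frac14\le\theta_{j+1}(1-\theta_j)=\fint_{U_{j+1}}\fint_{U_j}(\one_E(z')-\one_E(z))^+\,dz\,dz'\le C\kappa+C\omega(s),
\]
with $C$ independent of $\kappa$. This is a contradiction if $\kappa$ is small and $s$ is close to $1$.
\end{proof}

\subsection{Almost minimizing sequences}

In this subsection we consider sequences $s=s_j$ and $E=E_j$ with
\begin{equation}\label{eq:sequence}
 s\to1,\qquad|E|=|B|,\qquad P_s(E)\le P_s(B)+o(1).
\end{equation}
We omit the index $j$ and take it large. Note that $\mu_0\to1$ and $P_s(B)\to\sigma$. The symbol $o(\Ex)$ denotes a quantity bounded by $\Ex$ times a null sequence.

\begin{lemma}\label{le:centre}
After translating the sets, $|E\triangle B|\to0$, $\Ex\to0$ and $\int_Ex\exp(-|x|^2)\,dx=0$.
\end{lemma}

\begin{proof}
The kernel $K_s-K_1$ tends to zero in $L^1(B)$ and in $L^\infty(B^c)$. So $\one_E-v=g_1+g_2$ with $\|g_1\|_{L^1}+\|g_2\|_{L^\infty}\le\e^2$, where $\e\to0$. For $\lambda\in(\e,1-\e)$ we have $|g_1|\ge\e/2$ a.e.\ on $\{v>\lambda\}\triangle E$, so this set has measure at most $2\e$. By the coarea formula, one of these level sets, say $F$, satisfies
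\[
 \Per(F)\le P_s(E)/(1-2\e)\le\sigma+o(1).
\]
The quantitative isoperimetric inequality \cite{FMP} states that, if $|B_r|=|F|$, then
\[
 \min_y|F\triangle B_r(y)|^2\le C|F|^2\bigl(\Per(F)/\Per(B_r)-1\bigr).
\]
It follows that $|E\triangle B|\to0$ after a translation.

The functions $y\mapsto\int_E\exp(-|x-y|^2)\,dx$ now converge uniformly to the corresponding function for $B$, whose only maximum is at $0$. Their maximum points therefore tend to $0$, and moving them to the origin gives the last condition. Finally, $\Ex\to0$ by \eqref{eq:excess} and \eqref{eq:sequence}.
\end{proof}

We fix these translations from now on.

\begin{lemma}\label{le:graph}
There are $4$-Lipschitz functions $R:\Sn\to(0,\infty)$ with $\|R-1\|_{L^\infty}\to0$ such that the sets $E'=\{x:|x|<R(\hat x)\}$ satisfy
\begin{equation}\label{eq:approx}
 |E\triangle E'|\le C\Ex^{\frac n{n-s}}=o(\Ex).
\end{equation}
\end{lemma}

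\begin{proof}
Let $Z$ be as in Lemma~\ref{le:cone}, and choose $\eta\to0$ with $|E\triangle B|+|Z|=o(\eta^n)$. If $y\in E^c\setminus Z$ and $|y|\le1-\eta$, then all $x\in B_\eta(y)$ with $\angle(x-y,y)\le\pi/4$ lie in $(B\setminus E)\cup Z$. If $x\in E\setminus Z$ and $|x|\ge1+\eta$, then all $y\in B_{\eta/10}(x)$ with $\angle(x-y,x)\le\pi/8$ lie in $(E\setminus B)\cup Z$. Both are excluded by the choice of $\eta$.

Thus, any $x\in E\setminus Z$ and $y\in E^c\setminus Z$ satisfy $|x|<1+\eta$ and $|y|>1-\eta$. They also satisfy $|x|-|y|\le4|\hat x-\hat y|$, since otherwise
\[
 x-y=(|x|-|y|)\hat y+|x|(\hat x-\hat y)
\]
would form an angle of at most $\pi/6$ with $y$. Define
\[
 R(\omega)=\max\Bigl\{1-\eta,\ \sup_{x\in E\setminus Z}\bigl(|x|-4|\hat x-\omega|\bigr)\Bigr\}.
\]
Then $|x|\le R(\hat x)$ on $E\setminus Z$ and $|y|\ge R(\hat y)$ on $E^c\setminus Z$, so $|E\triangle E'|\le|Z|$.
\end{proof}

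Let $f=R^{n-s}-1$. These functions are uniformly Lipschitz and tend to zero uniformly. In the next lemma, norms and the operators $\nabla$ and $\Delta$ refer to the sphere.

\begin{lemma}\label{le:spectral}
We have
\[
 \|f\|_2^2\le\Bigl(\frac{(n-1)^2}n+o(1)\Bigr)\Ex\qquad\text{and}\qquad\int_{\Sn}f\ge-\Bigl(\frac{n-1}{2n}+o(1)\Bigr)\Ex .
\]
\end{lemma}

\begin{proof}
\textit{Step 1: Low modes.} Write $f=\sum_kf_k$ in spherical harmonics, so that $-\Delta f_k=\lambda_kf_k$ with $\lambda_k=k(k+n-2)$. By \eqref{eq:approx} and the volume constraint, $\int((1+f)^{n/(n-s)}-1)=o(\Ex)$. Taylor's formula gives
\begin{equation}\label{eq:mean}
 \int_{\Sn}f=-\Bigl(\frac1{2(n-1)}+o(1)\Bigr)\|f\|_2^2+o(\Ex).
\end{equation}
Hence the second assertion follows from the first. In the same way, the last condition in Lemma~\ref{le:centre} gives $\int\omega f(\omega)\,d\omega=O(\|f\|_2^2)+o(\Ex)$. Therefore
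\begin{equation}\label{eq:low}
 \|f_0\|_2^2+\|f_1\|_2^2=o\bigl(\|f\|_2^2+\Ex\bigr).
\end{equation}

\textit{Step 2: Tangential test fields.} By \eqref{eq:approx}, $\int_{E\triangle E'}|x|^{-s}dx\le C|E\triangle E'|^{1-s/n}\le C\Ex$. So Lemma~\ref{le:basic}(ii) gives, for bounded $g$,
\begin{equation}\label{eq:projection}
 \int_{\Rn}v(x)\frac{g(\hat x)}{|x|}\,dx=\int_E\frac{Tg(\hat x)}{|x|^s}\,dx=\frac1{n-s}\int_{\Sn}(1+f)\,Tg+O(\|g\|_\infty\Ex).
\end{equation}
Let $\varphi\in C^\infty(\Sn)$ and $\psi(x)=(\nabla\varphi)(\hat x)$. As $\psi\perp\hat x$, every unit vector $\nu$ satisfies
\[
 \psi\cdot\nu=\psi\cdot(\nu+\hat x)\le\tfrac12|\psi|^2+1+\nu\cdot\hat x.
\]
Integrating with respect to $|V|$, with $\nu=dV/d|V|$, we find
\[
 \Ex\ge\int\psi\cdot dV-\frac12\int|\psi|^2\,de+\frac12\int|\psi|^2\,\hat x\cdot dV .
\]
Now $\Div\psi=(\Delta\varphi)(\hat x)/|x|$ and $\Div(|\psi|^2\hat x)=(n-1)|\psi|^2/|x|$. We apply Lemma~\ref{le:basic}(iii) and \eqref{eq:projection}, and use that $T$ preserves positivity and $\int Tg=\mu_0\int g$. The result is
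\begin{equation}\label{eq:dual}
 \bigl(1+C\|\Delta\varphi\|_\infty+C\|\nabla\varphi\|_\infty^2\bigr)\Ex\ge\frac1{n-s}\int_{\Sn}f\,T(-\Delta\varphi)-\frac{1+o(1)}2\|\nabla\varphi\|_2^2,
\end{equation}
where $o(1)$ does not depend on $\varphi$.

\textit{Step 3: Choice of $\varphi$.} For $t>0$, take
\[
 \varphi=\beta\exp(t\Delta)\sum_{k\ge1}\lambda_k^{-3/4}f_k,\qquad\beta=\frac{(2n)^{3/4}}{n-1}.
\]
Then $-\Delta\varphi=\beta\exp(t\Delta)(-\Delta)^{1/4}f$. By subordination and the Lipschitz bound on $f$,
\[
 \|\Delta\varphi\|_\infty\le C\int_0^\infty\|f-\exp(r\Delta)f\|_\infty\frac{dr}{r^{5/4}}\le C\int_0^\infty\min\{\sqrt r,\|f\|_\infty\}\frac{dr}{r^{5/4}}\le C\|f\|_\infty^{1/2}=o(1),
\]
uniformly in $t$. Also $\|\nabla\varphi\|_\infty\le C\|\Delta\varphi\|_\infty$. Letting $t\to0$ in \eqref{eq:dual}, we obtain
\begin{equation}\label{eq:modes}
 (1+o(1))\Ex\ge\sum_{k\ge1}\Bigl(\frac{\beta\mu_k\lambda_k^{1/4}}{n-s}-\frac{1+o(1)}2\beta^2\lambda_k^{-1/2}\Bigr)\|f_k\|_2^2 .
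\end{equation}
Let $k\ge2$, so that $\lambda_k\ge2n$. The inequality $\Gamma(z+a)\le z^a\Gamma(z)$ for $a\in[0,1]$ gives
\[
 \mu_k\ge\bigl((k+1)(k+n-1)\bigr)^{-\alpha/2}\ge(3\lambda_k)^{-\alpha/2}.
\]
Hence $\mu_k\lambda_k^{1/4}\ge(2n)^{1/4}-o(1)$, and the coefficient in \eqref{eq:modes} is at least $n/(n-1)^2-o(1)$, uniformly in $k\ge2$. The coefficient for $k=1$ is bounded, so \eqref{eq:low} completes the proof.
\end{proof}

\subsection{The isoperimetric inequality}

It remains to control holes near the origin, where the weight in \eqref{eq:excess} is singular. They use up at most half of the excess.

\begin{theorem}\label{th:balls}
For each $n\ge2$ there are $s_1\in(0,1)$ and $c>0$ such that, for all $s\in(s_1,1)$ and all $E\subset\Rn$ with $|E|=|B|$,
\[
 P_s(E)\ge P_s(B)+c\min_{y\in\Rn}|E\triangle B_1(y)|^2 .
\]
In particular, for these $s$, balls are the only minimizers of $P_s$ at fixed volume.
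\end{theorem}

\begin{proof}
Otherwise there are $s_j\to1$ and sets $E_j$ with $|E_j|=|B|$ and
\begin{equation}\label{eq:contra}
 P_{s_j}(E_j)-P_{s_j}(B)<\frac1j\min_y|E_j\triangle B_1(y)|^2 .
\end{equation}
They satisfy \eqref{eq:sequence}, so the previous lemmas apply. With $v'=v_{E'}$, identity \eqref{eq:excess} becomes
\begin{equation}\label{eq:deficit}
 P_s(E)-P_s(B)=\Ex+\frac{(n-1)\mu_0}{n-s}\int_{\Sn}f+\int_{\Rn}(v-v')\Div\hat x\,dx .
\end{equation}
We claim that the last integral is at least $-(\frac12+o(1))\Ex$. If $\Ex=0$, it vanishes by \eqref{eq:approx}. Otherwise put $r=\Ex^{1/n}$ and split $\hat x=\Phi_1+\Phi_2$, where
\[
 \Phi_1(x)=\frac x{\max\{|x|,r\}},\qquad\Phi_2(x)=\Bigl(1-\frac{|x|}r\Bigr)^+\hat x .
\]
We have $0\le\Div\Phi_1\le n/\max\{|x|,r\}$. The convolution of $I_\alpha$ with the latter function is largest at the origin, where it is at most $Cr^{-s}$. Thus
\[
 \Bigl|\int(v-v')\Div\Phi_1\,dx\Bigr|\le Cr^{-s}|E\triangle E'|\le C\Ex^{1+\frac s{n-s}-\frac sn}=o(\Ex).
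\]
Since $E'$ contains $B_{1/2}$ up to a null set, \eqref{eq:Drho} gives $|\nabla v'|\le C\alpha$ in $B_{1/4}$. Hence
\[
 \Bigl|\int v'\Div\Phi_2\,dx\Bigr|\le C\alpha r^n=o(\Ex).
\]
Finally, $2\hat x\cdot V\le e$, so
\[
 \int v\Div\Phi_2\,dx=-\int\Phi_2\cdot dV\ge-\Ex/2 .
\]
This proves the claim. By \eqref{eq:deficit} and Lemma~\ref{le:spectral},
\[
 P_s(E)-P_s(B)\ge\Bigl(1-\frac{n-1}{2n}-\frac12-o(1)\Bigr)\Ex=\Bigl(\frac1{2n}-o(1)\Bigr)\Ex .
\]
On the other hand, $|E\triangle B|\le|E\triangle E'|+C\|f\|_2\le C\sqrt\Ex$. These two bounds contradict \eqref{eq:contra}.
\end{proof}

\section{Minimality of intervals}\label{se:oneD}

In this section $n=1$ and $s\in(0,1)$ is arbitrary. We fix $E\subset\R$ with $|E|=2$ and $P_s(E)<\infty$. An asterisk marks the objects associated with the interval $I=(-1,1)$ in place of $E$. Subscripts $x,t,\lambda,\tau$ denote partial derivatives.

\subsection{Extension and counting functions}

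Choose $\kappa$ so that $p(y)=\kappa s(1+y^2)^{-1-s/2}$ is a probability density. For $x\in\R$ and $t>0$ set
\[
 \Psi(x,t)=\kappa\int_E\bigl((x-y)^2+t^2\bigr)^{-s/2}dy,\qquad u=-t^s\Psi_t,\qquad w=\Psi_x .
\]
The function $\Psi$ solves $\Div(t^s\nabla\Psi)=0$, is continuous up to $t=0$ and vanishes at infinity. The derivative $\nu$ of $\Psi(\cdot,0)$ is a fixed positive multiple of $D^s\one_E$, and $\nu(\R)=0$. We have
\begin{equation}\label{eq:Poisson}
 u(\cdot,t)=t^{-1}p(\cdot/t)*\one_E,\qquad w(\cdot,t)=t^{-1}q(\cdot/t)*\nu,
\end{equation}
where $q$ is the probability density proportional to $(1+y^2)^{-1+s/2}$. The first identity is immediate. The second follows from the maximum principle for $\Psi$, because $t^{-1}q(\cdot/t)$ is the Poisson kernel of its equation \cite{CaSi}.

The pair $(w,u)$ satisfies
\begin{equation}\label{eq:CR}
 u_x=-t^sw_t,\qquad u_t=t^sw_x .
\end{equation}
So $F=(w,u)$ maps the upper half-plane into the strip $\Sigma=\R\times(0,1)$, with Jacobian
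\[
 J=t^s|\nabla w|^2=t^{-s}|\nabla u|^2.
\]
Since $|DF|^2=(t^s+t^{-s})J$, the non-constant real-analytic map $F$ is locally quasiregular. By Sto\"{\i}low's factorization \cite[Sect.~5.5]{AIM}, it is locally a homeomorphism followed by a non-constant holomorphic function. In particular, preimages are isolated, and a preimage of multiplicity $m$ splits into $m$ nearby ones when the target point is perturbed. All sums over preimages are taken with multiplicity.

For $z=(\lambda,\tau)\in\Sigma$, we define the counting functions
\[
 N_\pm(z)=\sum_{F(x,t)=z}\frac{t^{1\pm s}}{1\pm s}\in[0,\infty].
\]

\begin{lemma}\label{le:count}
The following statements hold:
\begin{enumerate}[label=(\roman*)]
\item If $\theta\in C(0,\infty)$ vanishes near $0$, then $z\mapsto\sum_{F(x,t)=z}\theta(t)$ is finite and continuous on $\Sigma$. In particular, $N_\pm$ are lower semicontinuous.
\item The map $F^*$ is a homeomorphism onto $\Sigma$.
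\end{enumerate}
\end{lemma}

\begin{proof}
Part (i). For $\e>0$, the function $u$ tends to $0$ at infinity in $\{t\ge\e\}$. So $F^{-1}(K)\cap\{t\ge\e\}$ is compact for compact $K\subset\Sigma$, and continuity follows from the local structure of $F$. The functions $N_\pm$ are increasing limits of such sums.

Part (ii). We have
\[
 w^*(x,t)=\kappa\bigl((x+1)^2+t^2\bigr)^{-s/2}-\kappa\bigl((x-1)^2+t^2\bigr)^{-s/2}.
\]
Thus $|w^*|\to\infty$ at $(\pm1,0)$, while $u^*$ tends to $0$ or $1$ at all other boundary points and at infinity. Hence $F^*$ is proper, and the number of preimages is constant on $\Sigma$. This number is one, because $w^*$ vanishes only for $x=0$, and $u^*(0,t)$ decreases from $1$ to $0$ with negative derivative.
\end{proof}

We write $t^*(z)$ for the second coordinate of $(F^*)^{-1}(z)$. To relate the counting functions to $\nu$, define
\[
 M(\lambda)=\begin{cases}(\nu-\lambda\,dx)^+(\R)&\text{if }\lambda\ge0,\\(\nu-\lambda\,dx)^-(\R)&\text{if }\lambda\le0.\end{cases}
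\]
This function is bounded and continuous, and $M(0)=\frac12|\nu|(\R)$. As $\nu^*\in L^1(\R)$, we have $M^*(\lambda)\to0$ as $|\lambda|\to\infty$. Let
\[
 G(\tau,\tau')=\min\{\tau,\tau'\}\bigl(1-\max\{\tau,\tau'\}\bigr)
\]
be the Green function of $(0,1)$.

\begin{lemma}\label{le:W}
We have $N_\pm\in L^1_{\rm loc}(\Sigma)$ and
\begin{equation}\label{eq:mass}
 \int_0^1N_-(\lambda,\tau)\,d\tau=M(\lambda)\qquad\text{for a.e. }\lambda .
\end{equation}
The function $W(\lambda,\tau)=\int_0^1G(\tau,\tau')N_-(\lambda,\tau')\,d\tau'$ has a continuous representative. It satisfies $0\le W\le\tau(1-\tau)M(\lambda)$ and, in distributions on $\Sigma$,
\begin{equation}\label{eq:W}
 W_{\tau\tau}=-N_-,\qquad\bigl(W+(1-\tau)|\lambda|\bigr)_{\lambda\lambda}=N_+ .
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: A divergence identity.} By \eqref{eq:CR}, the fields $t^{-s}\nabla u$ and $t^s\nabla w$ are orthogonal and divergence free. For smooth $\phi(\lambda,\tau)$ with $\phi(0,0)=0$, evaluated at $F$, it follows that
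\[
 \Div\Bigl(\frac{t\,\phi_\tau}{1+s}\nabla u+\frac{t\,\phi_\lambda}{1-s}\nabla w-(0,\phi)\Bigr)=\Bigl(\frac{t^{1+s}}{1+s}\phi_{\tau\tau}+\frac{t^{1-s}}{1-s}\phi_{\lambda\lambda}\Bigr)J .
\]
In a strip $\{t_1<t<t_2\}$ with $t_1>0$, the functions $u,w$ and their derivatives are integrable and tend to zero as $|x|\to\infty$. Therefore
\begin{equation}\label{eq:Green}
 \int_{t_1}^{t_2}\!\!\int_\R\Bigl(\frac{t^{1+s}}{1+s}\phi_{\tau\tau}+\frac{t^{1-s}}{1-s}\phi_{\lambda\lambda}\Bigr)J\,dx\,dt=\mathcal F(t_2)-\mathcal F(t_1),
\end{equation}
where
\[
 \mathcal F(t)=\int_\R\Bigl(\frac{\phi_\tau\,tu_t}{1+s}+\frac{\phi_\lambda\,tw_t}{1-s}-\phi\Bigr)dx .
\]
We record some consequences of the definitions, with norms and integrals taken in $x$. For all $t$,
\[
 \int u=2,\qquad\int tu_t=0,\qquad\|tu_t\|_1\le C,\qquad\|w\|_1+\|tw_t\|_1\le Ct^{-s}.
\]
As $t\to\infty$, $u$ and $w$ tend to zero uniformly. As $t\to0$, $\|u-\one_E\|_1+\|tu_t\|_1\to0$.

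\textit{Step 2: Proof of \eqref{eq:mass}.} Take $\phi=\eta(\lambda)$ with $\eta(0)=\eta'(0)=0$ and $0\le\eta''\in C_c^\infty(\R)$. Then $\mathcal F=\frac t{1-s}m'-m$, where
\[
 m(t)=\int\eta(w(x,t))\,dx=\int\eta''M^{(t)}\,d\lambda
\]
and $M^{(t)}$ is defined like $M$, with $w(\cdot,t)$ in place of $\nu$. By \eqref{eq:Poisson} and Jensen's inequality, $M^{(t)}\le M$. By lower semicontinuity, $M^{(t)}\to M$ pointwise as $t\to0$. So $m(t)\to\int\eta''M$, and consequently $tm'(t)\to0$ along some sequence $t\to0$. Also $\mathcal F(t)\to0$ as $t\to\infty$. Now \eqref{eq:Green} and the area formula give $\int_\Sigma\eta''N_-=\int\eta''M$, which proves \eqref{eq:mass}. The bounds on $W$ and the first equation in \eqref{eq:W} follow.

\textit{Step 3: The second equation.} Let $0\le\eta\in C_c^\infty(\R)$ and $0\le h\in C_c^\infty(0,1)$. Let $g$ solve $-g''=h$ with $g(0)=g(1)=0$, and take $\phi=\eta(\lambda)g(\tau)$. By Step 1, $\mathcal F(t)\to-2\eta(0)g'(0)$ as $t\to\infty$.

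As $t\to0$, the first and third terms of $\mathcal F$ tend to zero, since $\|tu_t\|_1\to0$ and $|g(u)|\le C|u-\one_E|$. By the Cauchy--Schwarz inequality, the square of the second term is at most
\[
 C\int\eta'(w)^2t^2|\nabla w|^2\,dx=Ct\int\eta'(w)^2t^{1-s}J\,dx .
\]
The last integral is integrable in $t$, by the area formula and \eqref{eq:mass}. So $\mathcal F(t)\to0$ along a sequence $t\to0$.

In \eqref{eq:Green}, the term with $\phi_{\lambda\lambda}$ is absolutely integrable over the half-plane by \eqref{eq:mass}, and the other term has a sign. Passing to the limit, we find that $N_+\in L^1_{\rm loc}$ and
\[
 \int_\Sigma\eta''h\,W=\int_\Sigma\eta''g\,N_-=\int_\Sigma\eta\,h\,N_+-2\eta(0)\int_0^1(1-\tau)h(\tau)\,d\tau .
\]
This is the second equation in \eqref{eq:W}.

Finally, $W+(1-\tau)|\lambda|$ is locally bounded, and its mollifications are convex in $\lambda$ and concave in $\tau$. They are therefore locally uniformly Lipschitz, which gives the continuous representative.
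\end{proof}

\subsection{Comparison with the interval}

Let $Y=W-W^*$. By Lemma~\ref{le:W},
\[
 Y_{\tau\tau}=N_-^*-N_-,\qquad Y_{\lambda\lambda}=N_+-N_+^* .
\]
Since $(G(\tau,\tau')+G(1-\tau,\tau'))/\tau\to1$ boundedly as $\tau\to0$, we also have
\begin{equation}\label{eq:slope}
 M(\lambda)-M^*(\lambda)=\lim_{\tau\downarrow0}\frac{Y(\lambda,\tau)+Y(\lambda,1-\tau)}\tau\qquad\text{for a.e. }\lambda .
\end{equation}
The next lemma is an elliptic inequality for $Y$, with the positive continuous coefficient
\[
 a=\frac{N_+^*}{N_-^*}=\frac{1-s}{1+s}(t^*)^{2s}.
\]

\begin{lemma}\label{le:touch}
Let $\varphi\in C^2$, and suppose that $Y-\varphi$ has a local minimum at $z\in\Sigma$ and $\varphi_{\tau\tau}(z)\ge0$. Then $\varphi_{\lambda\lambda}+a\varphi_{\tau\tau}\le0$ at $z$. If $\varphi\equiv0$, then moreover $F(x,t^*(z))=z$ for some $x$.
\end{lemma}

\begin{proof}
We first show that, at $z$,
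\begin{equation}\label{eq:touch}
 N_-\le N_-^*-\varphi_{\tau\tau}\qquad\text{and}\qquad N_+\ge N_+^*+\varphi_{\lambda\lambda}.
\end{equation}
If the first inequality failed, lower semicontinuity would give $(Y-\varphi)_{\tau\tau}\le-c<0$ near $z$. This is impossible at a minimum.

For the second, let $N^\e\le N_+$ be obtained by multiplying the weight of $N_+$ by a continuous cut-off that vanishes near $t=0$ and equals one for $t\ge\e$. Then $N^\e$ is continuous and $N_+\le N^\e+\e^{2s}N_-$. Hence, in distributions,
\[
 (\partial_{\lambda\lambda}+\e^{2s}\partial_{\tau\tau})(Y-\varphi)\le N^\e-N_+^*-\varphi_{\lambda\lambda}+\e^{2s}(N_-^*-\varphi_{\tau\tau}).
\]
If the second inequality in \eqref{eq:touch} failed, then for small $\e$ the continuous right-hand side would be negative near $z$. This is again impossible at a minimum.

As $\varphi_{\tau\tau}(z)\ge0$, \eqref{eq:touch} gives $N_-(z)\le N_-^*(z)$, so every preimage of $z$ has $t\le t^*(z)$. Therefore, at $z$,
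\[
 N_+^*+\varphi_{\lambda\lambda}\le N_+\le aN_-\le N_+^*-a\varphi_{\tau\tau},
\]
which is the first assertion. If $\varphi\equiv0$, equality holds throughout. Then $z$ has a preimage, and this preimage has $t=t^*(z)$.
\end{proof}

\begin{theorem}\label{th:oneD}
Let $s\in(0,1)$, let $E\subset\R$ have finite positive measure, and let $I$ be an interval with $|I|=|E|$. Then $P_s(E)\ge P_s(I)$, with equality only if $E$ is an interval.
\end{theorem}

\begin{proof}
We may assume that $P_s(E)<\infty$ and $I=(-1,1)$.

\textit{Step 1: The inequality.} We have $Y\ge-\tau(1-\tau)M^*(\lambda)$, and this lower bound tends to zero at $\partial\Sigma$ and at infinity. If $Y$ were negative somewhere, then for small $\e>0$ the function $Y-\e(\tau^2-1)$ would attain a negative minimum in $\Sigma$. Lemma~\ref{le:touch} would give $2\e a\le0$, which is absurd. So $Y\ge0$. By \eqref{eq:slope} and continuity, $M\ge M^*$ on $\R$. At $\lambda=0$ this is the desired inequality.

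\textit{Step 2: Equality.} Let $z_0=(0,1/2)$ and $t_0=t^*(z_0)$. If $Y(z_0)=0$, Lemma~\ref{le:touch} gives $x$ with $u(x,t_0)=u^*(0,t_0)$. Since $p$ is strictly decreasing in $|y|$ and $|E|=2$, \eqref{eq:Poisson} forces $E=x+I$.

Suppose now that $E$ is not an interval. Then $Y>0$ on $[-\lambda_0,\lambda_0]\times\{1/2\}$ for some $\lambda_0>0$. Let $Q=(-\lambda_0,\lambda_0)\times(1/2,1)$. If $F^*(x,t)\in Q$, then $u^*>1/2$ implies that $|x|<1$ and that $t$ is bounded, while $|w^*|<\lambda_0$ keeps $(x,t)$ away from $(\pm1,0)$. Hence $1-u^*(x,t)\le Ct^{1+s}\le Ct^{2s}$. In other words, $a\ge c(1-\tau)$ in $Q$ for some $c>0$.

Consider the barrier
\[
 \varphi=\e\bigl(e^{K(1-\tau)}-1\bigr)\cos(\beta\lambda),\qquad\beta=\frac\pi{2\lambda_0},\qquad K>\frac{\beta^2}c .
\]
In $Q$ we have $\varphi_{\tau\tau}>0$ and
\[
 \varphi_{\lambda\lambda}+a\varphi_{\tau\tau}\ge\e K(cK-\beta^2)(1-\tau)e^{K(1-\tau)}\cos(\beta\lambda)>0 .
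\]
For small $\e>0$ we have $\varphi\le Y$ on $\partial Q$, and so $\varphi\le Y$ in $Q$ by Lemma~\ref{le:touch}. By \eqref{eq:slope} and continuity, $M(0)-M^*(0)\ge\e K>0$. Thus $P_s(E)>P_s(I)$.
\end{proof}

\begin{remark}
The inequality $M\ge M^*$ gives more. If $D^s\one_E\in L^1(\R)$ and $1<r<\infty$, then $\int|\nu|^r\,dx=r(r-1)\int|\lambda|^{r-2}M(\lambda)\,d\lambda$, so $\|D^s\one_E\|_{L^r}\ge\|D^s\one_I\|_{L^r}$. On the line, the P\'olya--Szeg\H{o} inequality for $D^s$ therefore holds for such characteristic functions, although it fails for general functions when $r<2$ \cite{Ste}.
\end{remark}

\end{document}
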